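\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.85in, textwidth=6.8in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
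\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Kob}{\mathrm{Kob}}
\numberwithin{equation}{section}

\begin{document}
\title[Lang--Trotter and Koblitz on average for Drinfeld modules]{The Lang--Trotter and Koblitz conjectures on average for Drinfeld modules of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Drinfeld modules, Frobenius distributions, Class numbers}
\subjclass[2020]{11G09, 11R58, 11R29, 11N45}

\begin{abstract}
The conjectures of Lang--Trotter and Koblitz on the reductions of an elliptic curve have analogues for Drinfeld $\F_q[T]$-modules of every rank $r\geq 2$. We prove both analogues on average, for all $q$ and $r$, with explicit constants and power-saving error terms. The average Lang--Trotter asymptotic was known in rank $2$, under restrictions on $q$. For $r\geq 3$ we obtain both laws over each individual prime field $\F_q[T]/\fp$. In particular, every trace allowed by the Hasse bound occurs with the frequency predicted by random elements of the groups $\GL_r$ at the finite places and of a division algebra at infinity.
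\end{abstract}
\maketitle

\section{Introduction and statement of results}

In 1976, Lang and Trotter \cite{LT} predicted how often the reductions of an elliptic curve over $\Q$ have a given trace of Frobenius. Koblitz \cite{Koblitz} later predicted how often they have prime order. Both predictions are correct on average over curves, thanks to Fouvry and Murty \cite{FM}, David and Pappalardi \cite{DP}, and Balog, Cojocaru and David \cite{BCD}. These works begin with Deuring's theorem, which converts counts of curves into sums of class numbers of quadratic orders.

We prove the corresponding theorems for Drinfeld modules of arbitrary rank, where the orders have arbitrary degree. Fix a prime power $q$ and an integer $r\geq 2$, and put
$$
\delta:=\frac{1}{60r^3}.
$$
Implied constants depend only on $q$ and $r$, and on $\varepsilon$ when it appears. Let $A:=\F_q[T]$, and let $F_\infty:=\F_q((1/T))$, with ring of integers $\cO_\infty$ and absolute value $|a|:=q^{\deg a}$. The letters $\fp$ and $\fl$ denote primes (i.e. monic irreducible polynomials), $\F_\fl:=A/\fl$, and $A_\fl$ is the completion of $A$ at $\fl$. The degree of $\fp$ is always $d$.

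A {\it Drinfeld module} of rank $r$ is given by a twisted polynomial
\begin{equation}\label{phi}
\phi_T=T+g_1\tau+\cdots+g_r\tau^r,\qquad g_r\neq 0,
\end{equation}
where $\tau$ is the $q$th power map. Let $\cM_\fp$ be the set of those with coefficients in $\F_\fp$, so that $\#\cM_\fp=(q^d-1)q^{(r-1)d}$. The Frobenius endomorphism $\tau^d$ of $\phi\in\cM_\fp$ has a characteristic polynomial
$$
P_\phi(X)=X^r+a_1X^{r-1}+\cdots+a_r\in A[X].
$$
The {\it trace of Frobenius} $a(\phi):=-a_1$ satisfies the Hasse bound $\deg a(\phi)\leq d/r$. The role of the number of points is played by $P_\phi(1)$, which is irreducible precisely when $\phi$ makes $\F_\fp$ a simple $A$-module \cite{Gekeler91}. If the $g_i$ lie in $A$, then we let
\begin{align*}
\pi_{\phi,a}(d)&:=\#\{\fp \ :\ \deg\fp=d,\ \fp\nmid g_r,\ a(\phi\bmod\fp)=a\},\\
\pi^{\Kob}_{\phi}(d)&:=\#\{\fp \ :\ \deg\fp=d,\ \fp\nmid g_r,\ P_{\phi\bmod\fp}(1)\text{ is irreducible}\}.
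\end{align*}

For $\phi$ without extra endomorphisms, the Lang--Trotter conjecture asserts that $\pi_{\phi,a}(d)$ is asymptotic to $q^{(1-1/r)d}/d$ times a periodic function of $d$ (see Section 1.5 of \cite{Zywina}). We average over the boxes
$$
\cB:=\{\phi\text{ as in \eqref{phi}}\ :\ g_i\in A,\ \deg g_i<b_i\},
$$
where the positive integers $b_i$ satisfy
\begin{equation}\label{box}
\sum_{i=1}^r\min(b_i,d)\geq \left(r-\tfrac12+\beta\right)d\qquad\text{for some } 0<\beta\leq\delta.
\end{equation}
The constant which appears is
\begin{equation}\label{LTconstant}
C(a,d):=c_\infty(a,d)\prod_{\fl}\left(1+(-1)^r\frac{|\fl|\cdot\mathbf{1}_{\fl\mid a}-1}{(|\fl|-1)(|\fl|^2-1)\cdots(|\fl|^r-1)}\right),
\end{equation}
where
$$
c_\infty(a,d):=\begin{cases}
1&\text{if } r\nmid d,\\
q^r/(q^r-1)&\text{if } r\mid d\text{ and }\deg a=d/r,\\
(q^r-q)/(q^r-1)&\text{if } r\mid d\text{ and }\deg a<d/r.
\end{cases}
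$$
We note that $C(a,d)\asymp 1$. Our first theorem is the Lang--Trotter conjecture on average, uniformly in the trace.

\begin{theorem}\label{ThmLT}
If $r\geq2$ and \eqref{box} holds, then for every $a\in A$ with $\deg a\leq d/r$ we have
$$
\frac{1}{\#\cB}\sum_{\phi\in\cB}\pi_{\phi,a}(d)=\left(C(a,d)+O(q^{-\beta d})\right)\frac{q^{d-\lfloor d/r\rfloor-1}}{d}.
$$
\end{theorem}

\begin{remark}
In rank $2$, and under restrictions on $q$, average asymptotics were obtained by David \cite{David96} for $a=0$ and by Castillo \cite{Castillo} for general $a$. We know of no earlier asymptotic for $r\geq3$. For an individual $\phi$ without extra endomorphisms, Zywina \cite{Zywina} proved the upper bound $\pi_{\phi,a}(d)\ll_{\phi,a}q^{(1-1/r^2)d}$, improving on \cite{David01}. Our methods do not reach an individual $\phi$, for which the count can even vanish identically \cite{Poonen}.
\end{remark}

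The analogue of Koblitz's conjecture was studied in rank $2$ by Jain \cite{Jain}. Here the relevant constant is the positive number
\begin{equation}\label{Kconstant}
C^{\Kob}:=\prod_\fl\left(1-\frac1{|\fl|}\right)^{-1}\sum_{j=0}^r\frac{(-1)^j}{(|\fl|-1)(|\fl|^2-1)\cdots(|\fl|^j-1)}.
\end{equation}

\begin{theorem}\label{ThmKob}
If $r\geq 2$ and \eqref{box} holds, then we have
$$
\frac{1}{\#\cB}\sum_{\phi\in\cB}\pi^{\Kob}_{\phi}(d)=\left(C^{\Kob}+O(q^{-\beta d})\right)\frac{q^{d}}{d^2}.
$$
\end{theorem}

In larger boxes, these averages describe almost every member.

\begin{corollary}\label{AlmostAll}
If $b_1,\dots,b_r\geq 2d$ and $\deg a\leq d/r$, then all but $O(q^{-d/3}\#\cB)$ of the $\phi\in\cB$ satisfy
$$
\pi_{\phi,a}(d)=\left(C(a,d)+O(q^{-\delta d})\right)\frac{q^{d-\lfloor d/r\rfloor-1}}{d}
\quad\text{and}\quad
\pi^{\Kob}_{\phi}(d)=\left(C^{\Kob}+O(q^{-\delta d})\right)\frac{q^{d}}{d^2}.
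$$
\end{corollary}

For $r\geq3$, no sum over primes is needed. To state this, let $D$ be a central division algebra of dimension $r^2$ over $F_\infty$, and write $\tr$ and $\det$ for its reduced trace and norm. We give
$$
G_\fl:=\GL_r(A_\fl)\qquad\text{and}\qquad G_\infty:=\{\gamma\in D\ :\ |\det\gamma|=q^d\}
$$
their uniform measures, by which we always mean Haar measure scaled to have total mass $1$. The pair $(\tr\gamma,\det\gamma)$ lies in $A_\fl\times A_\fl^\times$ in the first case, and in $\{|a|\leq q^{d/r}\}\times\{|n|=q^d\}$ in the second. We shall see that its law has a continuous density $\nu_\fl(a,n)$ (resp. $\nu_\infty(a,n)$) with respect to the uniform measure on this set. For $\fl\nmid n$, we also define
$$
\kappa_\fl(n):=\left(1-\frac1{|\fl|}\right)^{-1}\frac{\#\{\gamma\in\GL_r(\F_\fl)\ :\ \det\gamma=n,\ \det(1-\gamma)\neq0\}}{\#\{\gamma\in\GL_r(\F_\fl)\ :\ \det\gamma=n\}}.
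$$

\begin{theorem}\label{ThmVertical}
If $r\geq3$ and $\fp$ is a prime of degree $d$, then the following are true.

\noindent
(1) For every $a\in A$ with $\deg a\leq d/r$, we have
$$
\frac{\#\{\phi\in\cM_\fp: a(\phi)=a\}}{\#\cM_\fp}=\frac{1}{q^{\lfloor d/r\rfloor+1}}\Bigg(\frac1{q-1}\sum_{n\in\F_q^\times\fp}\nu_\infty(a,n)\prod_{\fl\neq\fp}\nu_\fl(a,n)+O(q^{-\delta d})\Bigg).
$$

\noindent
(2) We have
$$
\frac{\#\{\phi\in\cM_\fp: P_\phi(1)\text{ is irreducible}\}}{\#\cM_\fp}=\frac1d\Bigg(\frac1{q-1}\sum_{n\in\F_q^\times\fp}\ \prod_{\fl\neq\fp}\kappa_\fl(n)+O(q^{-\delta d})\Bigg).
$$
\end{theorem}

The main term in (1) never degenerates, even at the ends of the Hasse range.

\begin{corollary}\label{EveryTrace}
If $r\geq 3$ and $d$ is sufficiently large, then every $a\in A$ with $\deg a\leq d/r$ is the trace of Frobenius of $\asymp|\fp|^{r-1/r}$ elements of $\cM_\fp$.
\end{corollary}

\begin{example}
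If $r=2$ and $a=0$, then the product in \eqref{LTconstant} is $\prod_\fl(1-|\fl|^{-2})^{-1}=q/(q-1)$. Hence $C(0,d)=q/(q-1)$ for odd $d$, and $C(0,d)=q^2/(q^2-1)$ for even $d$. This includes even $q$, where all the Frobenius fields in question are inseparable over $\F_q(T)$.
\end{example}

\begin{remark}
Gekeler \cite{Gekeler08} expressed the size of one isogeny class in rank $2$ as a product of local densities. Such formulas are known in higher rank for ordinary classes (see \cite{Bray,Size}), and Proposition~\ref{Product} is a formula of the same kind. The issue in this paper is to sum these conditionally convergent products over thin sets of characteristic polynomials. For elliptic curves, this way of organizing the problem is due to David, Koukoulopoulos and Smith \cite{DKS}. The role of $D$ in the Sato--Tate law was found by Yu \cite{Yu03} and Zywina \cite{Zywina}.
\end{remark}

All of the counts above are weighted sums of Hurwitz class numbers of the orders $A[X]/(P)$. For $r=2$, these are explicit combinations of quadratic $L$-values, and for $r\geq3$ we need a substitute. Following Yun \cite{Yun}, we read the class number from the zeta function which counts all ideals of the order. We bound the local factors of this function to the left of its pole, independently of how singular the order is (Lemma~\ref{LocalCount}). Combined with Weil's Riemann Hypothesis, this shows that every one of our class numbers is closely approximated by a count of ideals of small norm. That count is built from periodic functions of $P$ with small moduli, and so it can be averaged. In particular, no sieve for squarefree discriminants is required.

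Section~\ref{SecClass} passes from Drinfeld modules to class numbers, and Section~\ref{SecIdeals} approximates the class numbers by counts of ideals. Section~\ref{SecDensities} identifies the local factors with densities of characteristic polynomials. The class number sums are evaluated in Section~\ref{SecSums}, and the results above are deduced in Section~\ref{SecProofs}.

\section{Drinfeld modules over $\F_\fp$ and class numbers}\label{SecClass}

Throughout, $P$ denotes a monic polynomial $X^r+a_1X^{r-1}+\cdots+a_r$.

\subsection{Facts about isogeny classes}

Two nonzero ideals of a domain are in the same {\it class} if they differ by a scalar from the fraction field. We do not require ideals to be invertible.

\begin{theorem}[\cite{Drinfeld,Gekeler91,Yu95}, and Th. B of \cite{KKP}]\label{Isogeny}
The following are true.

\noindent
(1) A polynomial $P\in A[X]$ equals $P_\phi$ for some $\phi\in\cM_\fp$ if and only if $a_r\in\F_q^\times\fp$ and $P$ is irreducible over $F_\infty$. In this case, these $\phi$ form one isogeny class.

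\noindent
(2) The $\F_\fp$-isomorphism classes in this isogeny class are in bijection with the ideal classes of $A[X]/(P)$. The class of $I$ corresponds to a module with endomorphism ring $(I:I)$.
\end{theorem}

\begin{remark}
Claim (1) is the classification of isogeny classes by Weil numbers, specialized to the prime field. The last assertion of (2) is proved in \cite{KKP} for kernel ideals, and it is shown there that all ideals of the Gorenstein ring $A[X]/(P)$ are kernel ideals.
\end{remark}

For $d\geq0$, let $\Omega_\infty(d)$ be the set of $P\in F_\infty[X]$ with $|a_i|\leq q^{id/r}$ for $i<r$ and $|a_r|=q^d$. These are the polynomials whose roots all have absolute value $q^{d/r}$. For $d\geq1$, the polynomials in Theorem~\ref{Isogeny} belong to
$$
\cP_d:=\{P\in A[X]\cap\Omega_\infty(d)\ :\ a_r\text{ is irreducible}\}.
$$
If $P\in\cP_d$ and $a_r\in\F_q^\times\fp$, then we let $N(P):=\#\{\phi\in\cM_\fp:P_\phi=P\}$.

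Suppose that $P\in\cP_d$ is irreducible over $F_\infty$. The isomorphism classes in $\cM_\fp$ are the orbits of $\F_\fp^\times$ under
\begin{equation}\label{action}
c\cdot(g_1,\dots,g_r):=(c^{q-1}g_1,\dots,c^{q^r-1}g_r),
\end{equation}
and the stabilizers are the automorphism groups. Therefore, we have
\begin{equation}\label{Hurwitz}
N(P)=(q^d-1)H(P),\qquad\text{where}\qquad H(P):=\sum_{[I]}\frac{1}{\#(I:I)^\times}.
\end{equation}
The sum is over the ideal classes of $A[X]/(P)$, and we call $H(P)$ the {\it Hurwitz class number} of $P$.

\subsection{A formula for $H(P)$}

We shall use the following duality twice. Let $R$ be $A[X]/(P)$ or $A_\fl[X]/(P)$. The pairing which sends $(x,y)$ to the coefficient of $X^{r-1}$ in $xy\bmod P$ is perfect on $R$. The dual of an $R$-stable lattice $\Lambda$ is $(R:\Lambda)$. Hence
\begin{equation}\label{duality}
I\longmapsto(R:I)
\end{equation}
is a bijection from the ideals of finite index in $R$ to the $R$-stable lattices containing $R$, and we have $[(R:I):R]=[R:I]$.

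For $P\in F_\infty[X]$, we identify $F_\infty[X]/(P)$ with $F_\infty^r$ using the basis $1,X,\dots,X^{r-1}$. Let $\mathcal N_P(x)$ be the norm of $x$, and let $dx$ be the Haar measure with $\vol(\cO_\infty^r)=1$. If $P$ is irreducible, then we put
\begin{equation}\label{V}
V(P):=\frac1r\int_{\max|x_i|=1}\frac{dx}{|\mathcal N_P(x)|}.
\end{equation}
The measure $dx/|\mathcal N_P(x)|$ is invariant under multiplication. Thus the region of integration may be replaced by any fundamental domain for $T^{\Z}$, such as $\{q^{m-r}<|\mathcal N_P(x)|\leq q^m\}$.

For $P\in A[X]$, let $i_P(m)$ be the number of ideals of index $q^m$ in $A[X]/(P)$. For $M\geq r$, we define
\begin{equation}\label{SM}
S_M(P):=\frac1r\sum_{M-r<m\leq M}\frac{i_P(m)}{q^m}.
\end{equation}

\begin{proposition}\label{ClassFormula}
If $P\in\cP_d$ is irreducible over $F_\infty$, then $\rho(P):=\lim_{M\to\infty}S_M(P)$ exists, and
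$$
H(P)=\frac{\rho(P)}{q^rV(P)}.
$$
\end{proposition}

\begin{proof}
Let $I$ be a nonzero ideal of $R=A[X]/(P)$. The ideals in its class are the $xI$ with $0\neq x\in(R:I)$. Each arises from $\#(I:I)^\times$ values of $x$, and $[R:xI]=|\mathcal N_P(x)|\cdot[R:I]$. Since $A$ has covolume $1/q$ in $F_\infty$, duality shows that $(R:I)$ has covolume $q^{-r}/[R:I]$.

The function $|\mathcal N_P|$ is a non-archimedean absolute value on the field $F_\infty[X]/(P)$. Therefore, each set $\{|\mathcal N_P(x)|=q^m\}$ is a union of cosets of the group $\{|\mathcal N_P(x)|<q^m\}$. For large $m$, this group surjects onto $F_\infty^r/(R:I)$, and then the number of lattice points in the set is its volume divided by the covolume. It follows that for large $M$ the class of $I$ contributes $q^rV(P)/\#(I:I)^\times$ to $S_M(P)$. We conclude by summing over the finitely many classes.
\end{proof}

\section{Ideals of small norm}\label{SecIdeals}

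Our next task is to show that $S_M(P)$ is close to its limit when $M$ is a small multiple of $d$. We put
$$
\eta:=\frac{1}{2r^2}.
$$

\subsection{A uniform local bound}

For $P\in A_\fl[X]$, let $j_{P,\fl}(m)$ be the number of ideals of index $|\fl|^m$ in $A_\fl[X]/(P)$. This number depends only on $P$ modulo $\fl^m$. Moreover, $j_{P,\fl}(1)$ is the number of distinct roots of $P$ in $\F_\fl$.

The proof of the next lemma begins with a standard count of ideals in a polynomial ring (compare \cite{Szekeres} and Section 4 of \cite{Yun}). We then gain a power of $|\fl|$ by translating the variable.

\begin{lemma}\label{LocalCount}
For every $P\in A_\fl[X]$ and $m\geq0$, we have $j_{P,\fl}(m)\leq r(m+1)^r|\fl|^{(1-2\eta)m}$.
\end{lemma}

\begin{proof}
We count the ideals $I\subseteq A_\fl[X]$ of index $|\fl|^m$ which contain $P$. Let $I_j$ be the set of elements of $I$ of degree less than $j$, which is a free $A_\fl$-module of rank $j$. Let $\fl^{e_j}A_\fl$ be the set of coefficients of $X^j$ in elements of $I_{j+1}$. Then
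$$
e_0\geq e_1\geq\dots\geq e_r=0\qquad\text{and}\qquad e_0+\dots+e_{r-1}=m.
$$
There are at most $(m+1)^r$ such sequences $e$. Fix one, and let $\mathcal I$ be the set of all ideals with these invariants, whether or not they contain $P$.

We claim that $\#\mathcal I\leq|\fl|^m$. We have $I_1=\fl^{e_0}A_\fl$. Suppose that $I_j$ is given, and fix $f_{j-1}\in I_j$ with leading term $\fl^{e_{j-1}}X^{j-1}$. Then $I_{j+1}=I_j+A_\fl f_j$, where $f_j$ has leading term $\fl^{e_j}X^j$. If $k=e_{j-1}-e_j$, then
$$
h:=\fl^kf_j-Xf_{j-1}\in I_j,
$$
and $I_{j+1}$ is determined by the class of $h$ in $I_j/\fl^kI_j$. This leaves at most $|\fl|^{j(e_{j-1}-e_j)}$ choices for $I_{j+1}$. Since $f_r$ is monic, $I_{r+1}$ generates $I$. The claim follows from $\sum_{j=1}^rj(e_{j-1}-e_j)=m$.

The substitutions $X\mapsto X+c$, with $c\in A_\fl$, permute $\mathcal I$. Therefore, we have
\begin{equation}\label{translate}
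\#\{I\in\mathcal I:P\in I\}=\sum_{I\in\mathcal I}\vol\{c\in A_\fl:P(X+c)\in I\},
\end{equation}
where $\vol(A_\fl)=1$. The ring $A_\fl/\fl^{e_0}$ is self-injective and embeds in $A_\fl[X]/I$. Hence there is a linear map $\theta:A_\fl[X]/I\to A_\fl/\fl^{e_0}$ with $\theta(1)=1$. The function $c\mapsto\theta(P(X+c))$ is the reduction of a monic polynomial of degree $r$ over $A_\fl$. If it vanishes at $c$, then $c-\alpha$ has valuation at least $e_0/r$ for one of the $r$ roots $\alpha$ of this polynomial. Thus each volume in \eqref{translate} is at most $r|\fl|^{-e_0/r}$. Since $e_0\geq m/r$, the lemma follows.
\end{proof}

We call $P$ {\it regular at} $\fl$ if $A_\fl[X]/(P)$ is a product of discrete valuation rings. This holds, for example, if $P$ is squarefree modulo $\fl$. In the regular case, the series
$$
Z_{P,\fl}(z):=\sum_{m\geq0}j_{P,\fl}(m)z^m
$$
is a product of at most $r$ factors of the form $(1-z^f)^{-1}$. Together with Lemma~\ref{LocalCount}, this shows for $|z|\leq|\fl|^{\eta-1}$ that
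\begin{equation}\label{localseries}
Z_{P,\fl}(z)=1+j_{P,\fl}(1)z+\begin{cases}O(|\fl|^{2\eta-2})&\text{if $P$ is regular at $\fl$,}\\ O(|\fl|^{-2\eta})&\text{for every $P$.}\end{cases}
\end{equation}
The series converges uniformly in $P$ and $z$ in this range.

\subsection{A truncated class number formula}

We first isolate an elementary estimate.

\begin{lemma}\label{Cauchy}
Let $Z(u)=\sum_{m\geq0}c(m)u^m$. Suppose that $G(u):=\frac1r(1-(qu)^r)Z(u)$ is holomorphic and bounded by $\Gamma$ for $|u|<q^{\eta-1}$. Then for $M\geq r$ we have
$$
\frac1r\sum_{M-r<m\leq M}\frac{c(m)}{q^m}=G(1/q)+O(\Gamma q^{-\eta M}).
$$
\end{lemma}

\begin{proof}
The left side is the Taylor polynomial of $G$ of degree $M$, evaluated at $1/q$. By Cauchy's inequality, the $m$th Taylor coefficient has size at most $\Gamma q^{(1-\eta)m}$.
\end{proof}

\begin{proposition}\label{Truncation}
If $P\in\cP_d$ is irreducible over $F_\infty$, then for $M\geq r$ and $\varepsilon>0$ we have
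$$
\rho(P)=S_M(P)+O(q^{\varepsilon d-\eta M}).
$$
\end{proposition}

\begin{proof}
We apply Lemma~\ref{Cauchy} to
$$
Z_P(u):=\sum_{m\geq0}i_P(m)u^m=\prod_\fl Z_{P,\fl}(u^{\deg\fl}).
$$
It suffices to verify its hypothesis with $\Gamma\ll q^{\varepsilon d}$, since letting $M\to\infty$ then gives $G(1/q)=\rho(P)$.

Let $K$ be the fraction field of $A[X]/(P)$, let $\F_{q^s}$ be its constant field, and let $Z_K(u)$ be its zeta function, with degrees taken over $\F_q$. Then $s\mid r$. As $K$ has degree $r$ over $\F_q(T)$ and degree at most $d$ over $\F_q(X)$, Riemann's inequality shows that its genus is $O(d)$. By Weil's theorem, we have
$$
Z_K(u)=\frac{L(u)}{(1-u^s)(1-(qu)^s)},\qquad L(u)=\prod_i(1-\alpha_iu),
$$
with $O(d)$ numbers $\alpha_i$ of absolute value $\sqrt q$. The corresponding curve has at most $r(q^m+1)$ points over $\F_{q^m}$, and so $\sum_i\alpha_i^m\ll\min(dq^{m/2},q^m)$. For $|u|<q^{\eta-1}$, splitting the sum at $q^m=d^2$ gives
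$$
\big|\log|L(u)|\big|\ll\sum_{m\geq1}\min\left(dq^{(\eta-1/2)m},q^{\eta m}\right)\ll d^{2\eta}.
$$
Hence $(1-(qu)^r)Z_K(u)$ is holomorphic and $O(q^{\varepsilon d})$ in this disc.

It remains to compare $Z_P$ with $Z_K$. Since $a_r$ is irreducible, its derivative is nonzero. Thus $\partial P/\partial T$ is nonzero, and it has degree less than $r$ in $X$. It follows that the resultant $\fd:=\operatorname{Res}_X(P,\partial P/\partial T)$ is a nonzero polynomial of degree $O(d)$. If $\fl\nmid\fd$, then the plane curve $P=0$ is smooth above $\fl$, and $Z_P$ and $Z_K$ have the same Euler factor at $\fl$. At $\infty$ and at each $\fl\mid\fd$, the ratio of the factors is holomorphic and $O(1)$ in the disc, by \eqref{localseries}. By the divisor bound, the product of these ratios is $O(q^{\varepsilon d})$.
\end{proof}

\section{Some densities}\label{SecDensities}

\subsection{The finite places}

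Let $\Omega_\fl$ be the set of $P\in A_\fl[X]$ with $a_r\in A_\fl^\times$, and put
$$
\rho_\fl(P):=\left(1-|\fl|^{-1}\right)Z_{P,\fl}\left(|\fl|^{-1}\right).
$$
This function is continuous in $P$, as it is a uniform limit of locally constant functions. The next lemma is a form of the relation between orbital integrals and ideals in Section 4 of \cite{Yun}.

\begin{lemma}\label{FiniteDensity}
The characteristic polynomial of a uniformly distributed element of $G_\fl$ has density $\rho_\fl$ with respect to the uniform measure on $\Omega_\fl$.
\end{lemma}

\begin{proof}
Let $C_P$ be the matrix of multiplication by $X$ on $R=A_\fl[X]/(P)=A_\fl^r$, and let $v_0$ be the vector $1\in R$. The map
$$
(g,P)\longmapsto(\gamma,v):=(gC_Pg^{-1},gv_0)
$$
is an isomorphism, defined over $\Z$, from $\GL_r\times\mathbb A^r$ to the open scheme of pairs in which $v$ is a cyclic vector for the matrix $\gamma$. Its Jacobian is a unit, and so it is $\pm$ a power of $\det g$. Replacing $g$ by $hg$ scales $d\gamma\,dv$ by $|\det h|_\fl$, where $|\cdot|_\fl$ is the normalized $\fl$-adic absolute value. Therefore, we have
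$$
d\gamma\,dv=|\det g|_\fl\ d^\times g\ dP,\qquad\text{where } d^\times g:=dg/|\det g|_\fl^r.
$$

The pair $(\gamma,v)$ is integral exactly when $\Lambda:=g^{-1}A_\fl^r$ is an $R$-stable lattice containing $R$, and then $|\det g|_\fl=[\Lambda:R]^{-1}$. The $g$ with a given $\Lambda$ form a coset of $G_\fl$. Non-cyclic pairs have measure zero. By \eqref{duality}, the image of $d\gamma$ on $M_r(A_\fl)$ is thus
$$
\vol(G_\fl)\sum_\Lambda[\Lambda:R]^{-1}\,dP=\vol(G_\fl)\,Z_{P,\fl}(|\fl|^{-1})\,dP.
$$
We conclude by restricting to $\Omega_\fl$, which has volume $1-|\fl|^{-1}$.
\end{proof}

\subsection{The infinite place}

For $P\in\Omega_\infty(d)$, we define
$$
w(P):=\begin{cases}\dfrac{\vol\Omega_\infty(d)}{q^{rd}\,V(P)}&\text{if $P$ is irreducible over $F_\infty$,}\\[2ex]0&\text{otherwise.}\end{cases}
$$
A {\it cell of level} $M$ is a subset of $\Omega_\infty(d)$ obtained by prescribing, for each $i$, the coefficients of $T^j$ in $a_i$ for all $j>\lfloor id/r\rfloor-M$. There are at most $q^{rM}$ such cells.

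\begin{lemma}\label{InfiniteDensity}
The following are true.

\noindent
(1) The characteristic polynomial of a uniformly distributed element of $G_\infty$ has density $w$ with respect to the uniform measure on $\Omega_\infty(d)$.

\noindent
(2) We have $w\ll1$, and $w$ varies by $O(q^{-M/r})$ on each cell of level $M$.
\end{lemma}

\begin{proof}
(1) Polynomials and elements of discriminant zero form null sets. For a class function $\Phi$, the Weyl integration formula reads
$$
\int_D\Phi(\gamma)\,d\gamma=\sum_E\frac{\vol(D^\times/E^\times)}{\#\operatorname{Aut}(E/F_\infty)}\int_E|\disc y|\,\Phi(y)\,dy.
$$
Here $E$ runs over the separable extensions of $F_\infty$ of degree $r$ up to isomorphism, $d\gamma$ and $dy$ are any additive Haar measures, and $D^\times$ and $E^\times$ carry the measures $d\gamma/|\det\gamma|^r$ and $dy/|N_{E/F_\infty}y|$.

On generators of $E$, the map which sends $y$ to its characteristic polynomial is $\#\operatorname{Aut}(E/F_\infty)$-to-one. Up to signs and a unipotent matrix, its differential at $y$ is $z\mapsto(\operatorname{Tr}(zy^i))_{0\leq i<r}$. In the basis $1,y,\dots,y^{r-1}$, this has determinant $\disc y$. Therefore, the image of $d\gamma$ has density $\vol(D^\times/E^\times)$ at an irreducible separable $P$, where $E=F_\infty[X]/(P)$ has the measure used in \eqref{V}. If $\cO_D$ is the maximal order, then
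$$
\vol(D^\times/E^\times)=\frac{\vol(D^\times/T^{\Z})}{\vol(E^\times/T^{\Z})}=\frac{r\vol(\cO_D^\times)}{rV(P)}.
$$
The claim follows because $G_\infty$ has additive volume $q^{rd}\vol(\cO_D^\times)$.

\smallskip
\noindent
(2) Let $k=\lfloor d/r\rfloor$. The substitution
\begin{equation}\label{rescale}
P(X)\longmapsto T^{-rk}P(T^kX)
\end{equation}
maps $\Omega_\infty(d)$ to $\Omega_\infty(d-rk)$ and preserves cells. It multiplies $V$ by a constant, and so it preserves $w$, which has mean $1$ by (1). Hence we may assume that $d<r$. On the sphere $\Sigma=\{\max|x_i|=1\}$ we then have $|\mathcal N_P|\ll1$, which gives $w\ll1$.

If $P$ and $P'$ lie in one cell, then $|\mathcal N_P-\mathcal N_{P'}|\leq cq^{-M}$ on $\Sigma$ for some $c\ll1$. Suppose first that $|\mathcal N_P|>cq^{-M}$ on all of $\Sigma$. Then $|\mathcal N_P|=|\mathcal N_{P'}|\neq0$ there, so both polynomials are irreducible and $w(P)=w(P')$.

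Otherwise, both norms have size at most $cq^{-M}$ at some $x\in\Sigma$, and by symmetry it suffices to show that $w(P)\ll q^{-M/r}$. We may assume that $P$ is irreducible. The set $\{|\mathcal N_P|\leq1\}$ is an $\cO_\infty$-module. By decomposing it into fundamental domains for $T^{\Z}$, we see that its volume is at most $2rV(P)$. It contains $T^{-c'}\cO_\infty^r$ for some $c'\ll1$, and it contains $T^jx$ for some $j\geq M/r-O(1)$. Therefore, we have $V(P)\gg q^{M/r}$.
\end{proof}

We can now write the size of an isogeny class in a form suited to averaging. Let
$$
\lambda_i:=q^{\lfloor id/r\rfloor+1}\qquad\text{and}\qquad L_d:=(q-1)\lambda_1\cdots\lambda_{r-1}.
$$
Thus $L_d$ is the number of $P\in\cP_d$ belonging to a given prime $\fp$.

\begin{proposition}\label{Product}
For every $P\in\cP_d$, we have
$$
\frac{N(P)}{\#\cM_\fp}=\frac{w(P)\rho(P)}{L_d},
$$
where the right side is read as $0$ when $w(P)=0$.
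\end{proposition}

\begin{proof}
We have $\vol\Omega_\infty(d)=q^{d-r}L_d$. Combine this with Theorem~\ref{Isogeny} (1), \eqref{Hurwitz}, and Proposition~\ref{ClassFormula}.
\end{proof}

\section{Asymptotics for weighted sums of class numbers}\label{SecSums}

In this section, we assume that $d$ is large and we fix
$$
M:=\left\lfloor\frac{d}{25r}\right\rfloor.
$$

\subsection{A general estimate}

For each $\fl$, let $\mu_\fl$ be a probability measure on $\Omega_\fl$. We call the system $(\mu_\fl)$ {\it admissible} if
\begin{equation}\label{admissible}
\mu_\fl\{P\text{ is not regular at }\fl\}\ll\frac1{|\fl|}\qquad\text{and}\qquad\int j_{P,\fl}(1)\,d\mu_\fl=1+O\left(\frac1{|\fl|}\right).
\end{equation}
We write $\mu:=\prod_\fl\mu_\fl$. For monic $\fn=\prod\fl^{m_\fl}$, let $j_P(\fn):=\prod j_{P,\fl}(m_\fl)$. This depends only on $P$ modulo $\fn$, and Lemma~\ref{LocalCount} and the divisor bound give $j_P(\fn)\ll|\fn|$. We have
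\begin{equation}\label{SMperiodic}
S_M(P)=\frac1r\sum_{M-r<\deg\fn\leq M}\frac{j_P(\fn)}{|\fn|},
\end{equation}
and so $S_M$ can be integrated against $\mu$.

\begin{lemma}\label{MeanS}
If $(\mu_\fl)$ is admissible, then $\mathfrak S:=\prod_\fl\int\rho_\fl\,d\mu_\fl$ converges absolutely, $\mathfrak S\asymp1$, and
$$
\int S_M\,d\mu=\mathfrak S+O(q^{-\eta M}).
$$
\end{lemma}

\begin{proof}
For $|z|\leq|\fl|^{\eta-1}$, equations \eqref{localseries} and \eqref{admissible} give
$$
E_\fl(z):=(1-z)\int Z_{P,\fl}(z)\,d\mu_\fl=1+O(|\fl|^{-1-2\eta}).
$$
Hence $E(u):=\prod_\fl E_\fl(u^{\deg\fl})$ is holomorphic and bounded for $|u|<q^{\eta-1}$. We have $E(1/q)=\mathfrak S$, and this is $\gg 1$ because $\rho_\fl\geq1/2$. Since $\prod_\fl(1-u^{\deg\fl})=1-qu$, we find that
$$
\sum_\fn\left(\int j_P(\fn)\,d\mu\right)u^{\deg\fn}=\frac{E(u)}{1-qu}.
$$
The last claim now follows from Lemma~\ref{Cauchy}.
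\end{proof}

\begin{proposition}\label{General}
Let $\cS\subseteq\cP_d$ and $Y>0$. Let $(\mu_\fl)$ be admissible, and let $\mu_\infty$ be a probability measure on $\Omega_\infty(d)$. Suppose that
\begin{equation}\label{equi}
\#(\cS\cap B\cap C)=Y\left(\mu_\infty(B)\mu(C)+O(q^{-d/7})\right)
\end{equation}
for every cell $B$ of level $M$, and every residue class $C$ of polynomials $P$ to a modulus of degree at most $M$. Then we have
$$
\sum_{P\in\cS}\frac{N(P)}{\#\cM_\fp}=\frac{Y}{L_d}\left(\int w\,d\mu_\infty\cdot\prod_\fl\int\rho_\fl\,d\mu_\fl+O(q^{-\delta d})\right).
$$
\end{proposition}

\begin{proof}
We note that $(2r+1)M\leq d/10$. Summing \eqref{equi} with modulus $1$ over the cells gives $\#\cS\ll Y$. By Propositions~\ref{Product} and \ref{Truncation}, we have
$$
L_d\sum_{P\in\cS}\frac{N(P)}{\#\cM_\fp}=\sum_{P\in\cS}w(P)S_M(P)+O(Yq^{\varepsilon d-\eta M}).
$$
There are $O(q^M)$ moduli in \eqref{SMperiodic}, and each has at most $q^{rM}$ residue classes. For each cell $B$, \eqref{equi} therefore gives
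$$
\sum_{P\in\cS\cap B}S_M(P)=Y\left(\mu_\infty(B)\int S_M\,d\mu+O(q^{(r+1)M-d/7})\right).
$$
We multiply by a value of $w$ on $B$ and sum over the cells. As $S_M\geq0$, Lemmas~\ref{InfiniteDensity} (2) and \ref{MeanS} yield
$$
\sum_{P\in\cS}w(P)S_M(P)=Y\left(\mathfrak S\int w\,d\mu_\infty+O\left(q^{-M/r}+q^{-\eta M}+q^{d/10-d/7}\right)\right).
$$
Since $\eta M=d/(50r^3)+O(1)$, all of the errors are $O(Yq^{-\delta d})$ when $\varepsilon$ is small enough.
\end{proof}

The following criterion covers all of the measures that we need.

\begin{lemma}\label{AdmissibleLemma}
The conditions \eqref{admissible} hold in each of the following cases.

\noindent
(1) The coefficient $a_r$ is uniform on $A_\fl^\times$ and independent of the other coefficients.

\noindent
(2) We have $r\geq3$, and $a_{r-1}$ is uniform on $A_\fl$ and independent of the other coefficients.

\noindent
(3) The measure is obtained from (1) or (2) by conditioning on an event of probability $1-|\fl|^{-1}$.
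\end{lemma}

\begin{proof}
In (1) and (2), we may regard the other coefficients as fixed.

\smallskip
\noindent
(1) Write $P=P_0+a_r$. The mean number of roots in $\F_\fl$ is
$$
\frac{\#\{x\in\F_\fl:P_0(x)\neq0\}}{|\fl|-1}=1+O(|\fl|^{-1}).
$$
Now fix $a_r$ modulo $\fl$. There are at most $r$ maximal ideals $\fm$ of $A_\fl[X]$ containing $\fl$ and $P$, and $P$ is regular unless $P\in\fm^2$ for one of them. Since $\fl\notin\fm^2$, each $\fm$ excludes at most one of the $|\fl|$ lifts of $a_r$ modulo $\fl^2$.

\smallskip
\noindent
(2) Write $P=P_0+a_{r-1}X$. Since $a_r$ is a unit, $0$ is not a root modulo $\fl$. Every other element of $\F_\fl$ is a root with probability $1/|\fl|$. A multiple root $x\in\overline{\F}_\fl$ is a zero of $XP_0'-P_0$, which is nonzero modulo $\fl$ because its constant term is $-a_r$. Moreover, $x$ determines $a_{r-1}$ modulo $\fl$. Thus $P$ is squarefree modulo $\fl$ outside at most $r$ classes of $a_{r-1}$.

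\smallskip
\noindent
(3) Such conditioning changes the mean of a bounded function by $O(1/|\fl|)$.
\end{proof}

\subsection{Irreducible polynomials in intervals}

For $h\leq d$, an {\it interval of size} $q^h$ is a set $I=f_0+\{f\in A:\deg f<h\}$ with $\deg f_0=d$. Let $\pi(I;c,\fn)$ be the number of irreducible $f\in I$ with $f\equiv c\pmod\fn$, and let $\varphi(\fn):=\#(A/\fn)^\times$. We require the following standard consequence of the Riemann Hypothesis.

\begin{lemma}\label{Primes}
If $\deg\fn<d$, then
$$
\sum_I\sum_{c\in(A/\fn)^\times}\left|\pi(I;c,\fn)-\frac{q^h}{d\varphi(\fn)}\right|^2\ll q^d,
$$
where $I$ runs over the intervals of size $q^h$. In particular, each difference is $O(q^{d/2})$.
\end{lemma}

\begin{proof}
We may restrict to monic polynomials. The pairs $(I,c)$ then form a finite abelian group, whose characters were introduced by Hayes \cite{Hayes}. The $L$-function of a nontrivial character $\chi$ is a polynomial of degree less than $2d$. By Weil's theorem, its inverse roots have size at most $\sqrt q$, and so $\sum_{\deg\fp=d}\chi(\fp)\ll q^{d/2}$. For the trivial character, this sum is $q^d/d+O(q^{d/2})$. The lemma follows from Parseval's identity.
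\end{proof}

\subsection{The sums required for Theorems~\ref{ThmLT}, \ref{ThmKob} and \ref{ThmVertical}}

Fix $a\in A$ with $\deg a\leq d/r$, and $n\in\F_q^\times\fp$. We consider the following four families, where $r\geq3$ in the first and the third:
\begin{align*}
\cS_1&:=\{P\in\cP_d: a_1=-a,\ a_r=(-1)^rn\},&Y_1&:=\lambda_2\cdots\lambda_{r-1},\\
\cS_2&:=\{P\in\cP_d: a_1=-a\},&Y_2&:=(q-1)q^d\lambda_2\cdots\lambda_{r-1}/d,\\
\cS_3&:=\{P\in\cP_d: a_r=(-1)^rn,\ P(1)\text{ is irreducible}\},&Y_3&:=\lambda_1\cdots\lambda_{r-1}/d,\\
\cS_4&:=\{P\in\cP_d: P(1)\text{ is irreducible}\},&Y_4&:=(q-1)q^d\lambda_1\cdots\lambda_{r-1}/d^2.
\end{align*}
For each family, let $\mu_\infty$ and $\mu_\fl$ be the uniform measures on the slices of $\Omega_\infty(d)$ and $\Omega_\fl$ cut out by the displayed equalities. For $\cS_3$ and $\cS_4$, we further condition $\mu_\fl$ on the event $P(1)\in A_\fl^\times$, which has probability $1-|\fl|^{-1}$. There is one exception: for $\cS_1$ and $\cS_3$, we let $\mu_\fp$ be uniform on all of $\Omega_\fp$. This choice does not affect \eqref{equi}, as $M<d$, and it gives $\int\rho_\fp\,d\mu_\fp=1$.

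\begin{lemma}\label{Families}
Each of the four families satisfies the hypotheses of Proposition~\ref{General}.
\end{lemma}

\begin{proof}
Admissibility follows from Lemma~\ref{AdmissibleLemma}. To prove \eqref{equi}, fix a cell $B$ and a class $C$ modulo $\fn$. If $i<r$ and $a_i$ runs over all $\lambda_i$ polynomials of degree at most $id/r$, then its top $M$ coefficients and its class modulo $\fn$ are independent and uniformly distributed, because $\lambda_i\geq q^{2M}$. This proves \eqref{equi} for $\cS_1$ with no error. It also accounts for the unconstrained coefficients in the other families.

An irreducible polynomial of degree $d$ is prime to $\fn$, and so we may assume that $\mu(C)\neq0$. For $\cS_2$, the cell confines $a_r$ to an interval of size $q^{d-M+1}$. Lemma~\ref{Primes} gives \eqref{equi} with error $O(dq^{-d/2})$.

For $\cS_3$ and $\cS_4$, fix $a_1,\dots,a_{r-2}$, and let $q^h=\lambda_{r-1}q^{-M}$. For given $a_r$, the value $P(1)=1+a_1+\dots+a_r$ runs over an interval of size $q^h$ as $a_{r-1}$ runs over the values allowed by $B$. The class $C$ prescribes the residues $c$ of $a_r$ and $c'$ of $P(1)$. For $\cS_3$, Lemma~\ref{Primes} gives \eqref{equi} with error
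$$
O(dq^{d/2}/\lambda_{r-1})=O(dq^{-d/6}),
$$
since $r\geq3$.

For $\cS_4$, we split the range of $a_r$ into $J=q^{d-M+1-h}$ intervals $I$ of size $q^h$. The interval $I'$ traversed by $P(1)$ depends only on $I$, and it is obtained from $I$ by a fixed translation. By Lemma~\ref{Primes} and the Cauchy--Schwarz inequality, the number of pairs $(a_{r-1},a_r)$ is
$$
\sum_I\pi(I;c,\fn)\,\pi(I';c',\fn)=J\left(\frac{q^h}{d\varphi(\fn)}\right)^2+O\left(q^hJ^{1/2}q^{d/2}+q^d\right).
$$
The main term is the one in \eqref{equi}. The remainder is $O(q^d\lambda_{r-1}^{1/2})$, which gives \eqref{equi} with error $O(d^2\lambda_{r-1}^{-1/2})=O(d^2q^{-d/4})$.
\end{proof}

\section{Proofs of Theorems~\ref{ThmLT}, \ref{ThmKob} and \ref{ThmVertical} and Corollaries~\ref{AlmostAll} and \ref{EveryTrace}}\label{SecProofs}

We may assume that $d$ is large. By Lemmas~\ref{FiniteDensity} and \ref{InfiniteDensity}, the characteristic polynomial has a continuous density at every place. Integrating out some of the coefficients gives a continuous density for the remaining ones, and in particular $\nu_\fl$ and $\nu_\infty$ exist. A continuous density is determined at every point by the measure that it represents. This allows us to evaluate the integrals in Proposition~\ref{General}.

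\begin{proof}[Proof of Theorem~\ref{ThmVertical}]
(1) For $\cS_1$, we have $\int w\,d\mu_\infty=\nu_\infty(a,n)$, and $\int\rho_\fl\,d\mu_\fl=\nu_\fl(a,n)$ for $\fl\neq\fp$. Moreover, $Y_1/L_d=1/((q-1)\lambda_1)$. We apply Proposition~\ref{General} and sum over $n\in\F_q^\times\fp$.

\smallskip
\noindent
(2) We use $\cS_3$, for which $Y_3/L_d=1/((q-1)d)$. The reduced norm maps $\cO_D^\times$ onto $\cO_\infty^\times$. Thus $\det\gamma$ is uniformly distributed for $\gamma\in G_\infty$, and $\int w\,d\mu_\infty=1$. For $\gamma\in G_\fl$, the condition $\det(1-\gamma)\in A_\fl^\times$ depends only on $\gamma$ modulo $\fl$. Given this reduction, $\det\gamma$ is uniformly distributed in its residue class. Hence $\int\rho_\fl\,d\mu_\fl=\kappa_\fl(n)$ for $\fl\neq\fp$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{EveryTrace}]
The products over $\fl$ are $\asymp1$ by Lemma~\ref{MeanS}. By \eqref{rescale}, the functions $(a,n)\mapsto\sum_{c\in\F_q^\times}\nu_\infty(a,cn)$ reduce to $r$ continuous functions on compact sets, one for each class of $d$ modulo $r$. It suffices to show that they do not vanish. As $w$ is continuous, we need only find an irreducible $P\in\Omega_\infty(d)$ with $a_1=-a$ and $a_r\in\F_q^\times n$.

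Let $e=\gcd(r,d)$ and $s=r/e$. For $P\in\Omega_\infty(d)$, let $c_j$ be the coefficient of $T^{jd/e}$ in $a_{js}$, and put $\overline P(y):=y^e+c_1y^{e-1}+\dots+c_e$. A root $\alpha$ of $P$ has $|\alpha|=q^{d/r}$, and so $s$ divides the ramification index of $F_\infty(\alpha)$. The residue of $\alpha^s/T^{d/e}$ is a root of $\overline P$. Therefore, $P$ is irreducible whenever $\overline P$ is.

We may choose $\overline P$ freely subject to $c_e\neq0$, except that $c_1$ is prescribed when $e=r$. In that case, $q^{r-1}$ elements of $\F_{q^r}$ have the required trace. Since $r\geq3$, fewer than $q^{\lfloor r/2\rfloor+1}\leq q^{r-1}$ elements lie in proper subfields. Thus an irreducible choice always exists.
\end{proof}

To pass to boxes, we sum over the orbits \eqref{action}, as Fouvry and Murty \cite{FM} did for elliptic curves.

\begin{lemma}\label{BoxLemma}
If \eqref{box} holds and $\cA\subseteq\cM_\fp$ is a union of isomorphism classes, then
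$$
\frac{\#\{\phi\in\cB:\fp\nmid g_r,\ \phi\bmod\fp\in\cA\}}{\#\cB}=\frac{\#\cA}{\#\cM_\fp}\left(1+O(q^{-\beta d})\right)+O\left(q^{-(1/2+\beta)d}\right).
$$
\end{lemma}

\begin{proof}
The tuples with $\deg g_i<b_i$ reduce, with fibers of equal size, onto an $\F_q$-subspace $U=U_1\times\dots\times U_r$ of $\F_\fp^r$. By \eqref{box}, we have $\#U\geq q^{(r-1/2+\beta)d}$ and $\#U_i\geq q^{(1/2+\beta)d}$. Tuples with a zero coordinate are therefore absorbed by the last error term. Thus we may assume that $\cA\subseteq(\F_\fp^\times)^r$, and it suffices to estimate $\#(\cA\cap U)/\#U$.

Let $\psi$ be a nontrivial additive character of $\F_\fp$, and let $U^\perp$ be the annihilator of $U$. For $g\in\cA$, we have
$$
\#\{c\in\F_\fp^\times:c\cdot g\in U\}=\frac{\#U}{q^{rd}}\sum_{h\in U^\perp}\sum_{c\in\F_\fp^\times}\psi\Big(\sum_{i=1}^rh_ig_ic^{q^i-1}\Big)=\frac{(q^d-1)\#U}{q^{rd}}+O(q^{d/2}).
$$
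Here we used Weil's bound for $h\neq0$, where the polynomial in $c$ has degree less than $q^r$ and prime to $q$. The sum of the left side over $g\in\cA$ is $(q^d-1)\#(\cA\cap U)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmLT}]
We use $\cS_2$, for which $Y_2/L_d=q^d/(d\lambda_1)$. The local integrals are the densities of $\tr\gamma$ at $a$.

For $\gamma\in G_\fl$ with a given reduction, the trace is uniform in its residue class. The density is thus $|\fl|$ times the proportion of $\GL_r(\F_\fl)$ with trace $a$. If $\psi$ is a nontrivial additive character of $\F_\fl$, then
$$
\sum_{\gamma\in\GL_r(\F_\fl)}\psi(\tr\gamma)=(-1)^r|\fl|^{r(r-1)/2}.
$$
Indeed, the sum over a coset of the upper unitriangular group vanishes unless the coset consists of upper triangular matrices. Since $\#\GL_r(\F_\fl)=|\fl|^{r(r-1)/2}\prod_{i=1}^r(|\fl|^i-1)$, Fourier inversion gives the factor at $\fl$ in \eqref{LTconstant}.

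If $\Pi$ is a uniformizer of $D$, then $G_\infty=\Pi^{-d}\cO_D\setminus\Pi^{1-d}\cO_D$, and the second group has index $q^r$ in the first. The trace maps $\Pi^{-j}\cO_D$ uniformly onto $T^{\lfloor j/r\rfloor}\cO_\infty$. The two images coincide if $r\nmid d$, and one has index $q$ in the other if $r\mid d$. This gives the density $c_\infty(a,d)$ (compare \cite{Zywina}).

Proposition~\ref{General} now yields
\begin{equation}\label{meanLT}
\sum_{\deg\fp=d}\frac{\#\{\phi\in\cM_\fp:a(\phi)=a\}}{\#\cM_\fp}=\left(C(a,d)+O(q^{-\delta d})\right)\frac{q^{d-\lfloor d/r\rfloor-1}}{d}.
\end{equation}
We finish by summing Lemma~\ref{BoxLemma} over the at most $q^d/d$ primes of degree $d$. Its last error term is acceptable because $1/r\leq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmKob}]
We use $\cS_4$, for which $Y_4/L_d=q^d/d^2$ and $\int w\,d\mu_\infty=1$. By Lemma~\ref{FiniteDensity}, $(1-|\fl|^{-1})\int\rho_\fl\,d\mu_\fl$ is the proportion of $\GL_r(\F_\fl)$ with no nonzero fixed vector. On average, an element of this group fixes pointwise $1/\#\GL_j(\F_\fl)$ subspaces of dimension $j$. By M\"obius inversion on the lattice of subspaces, the proportion is
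$$
\sum_{j=0}^r\frac{(-1)^j|\fl|^{j(j-1)/2}}{\#\GL_j(\F_\fl)},
$$
which is the sum in \eqref{Kconstant}. Therefore, Proposition~\ref{General} gives
\begin{equation}\label{meanKob}
\sum_{\deg\fp=d}\frac{\#\{\phi\in\cM_\fp:P_\phi(1)\text{ is irreducible}\}}{\#\cM_\fp}=\left(C^{\Kob}+O(q^{-\delta d})\right)\frac{q^d}{d^2}.
\end{equation}
The constant is positive by Lemma~\ref{MeanS}, and Lemma~\ref{BoxLemma} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{AlmostAll}]
Choose $(g_1,\dots,g_r)$ uniformly subject to $\deg g_i<b_i$. We allow $g_r=0$, in which case both counts are $0$; the event $g_r\neq0$ has probability at least $1/2$. As $b_i\geq2d$, the reductions modulo the primes of degree $d$ are uniform and pairwise independent. Each count therefore has variance at most its mean $\mathcal E$. These means are $1-q^{-d}$ times \eqref{meanLT} and \eqref{meanKob}, and so $\mathcal E\gg q^{d/2}/d$. By Chebyshev's inequality, a deviation larger than $q^{-\delta d}\mathcal E$ has probability at most $q^{2\delta d}/\mathcal E\ll q^{-d/3}$.
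\end{proof}

\end{document}
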